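\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\I}{\mathbf I}
\newcommand{\F}{\mathbf F}
\newcommand{\bR}{\mathbf R}
\newcommand{\V}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\mathcal S^0_{\mathcal L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of linearization with surface tension]
{A short proof of the linearization of finite elasticity with surface tension}
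\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Kru\v z\'ik and Mainini on the linearization of nonsimple elastic materials with surface energy, for both the Dirichlet and the pure traction problem. It uses Fatou's lemma and basic properties of Sobolev spaces, and needs neither geometric rigidity nor Korn's inequality. It also covers a larger range of exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The boundary of a solid can store energy of its own, and in soft or small bodies this energy competes with that of the bulk. Continuum theories of elastic surfaces go back to Gurtin and Murdoch \cite{GM} and to Steigmann and Ogden \cite{SO}. Existence of equilibria was studied by \v Silhav\'y \cite{S} for simple materials with interfacial energy, and by \v Smejkal, Hor\'ak and Kru\v z\'ik \cite{SHK} for second-gradient materials with an energetic surface.

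The variational passage from finite to linear elasticity is due to Dal Maso, Negri and Percivale \cite{DMNP}, who obtained compactness from the geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. Later work treats pure traction problems \cite{MPT,MP,MM}, energies with a second gradient \cite{ADLP,FK,Fr}, and liquid inclusions with surface tension \cite{CFLM}. Conti, Dolzmann and M\"uller \cite{CDM} recently showed that, for simple materials, an approximation theorem together with Korn's inequality can take the place of rigidity. Kru\v z\'ik and Mainini \cite{KM} linearized a second-gradient model that penalizes changes of surface area. Their proof, the only one we know of, goes through eleven lemmas. It uses truncations in the bulk and on the boundary, a series expansion of the area element with remainder estimates, a diagonal construction of recovery sequences, Korn's second inequality, and geometric rigidity.

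We prove the two main theorems of \cite{KM} from two short lemmas, with none of these tools. The argument rests on three observations.
\begin{itemize}
\item The rescaled densities are nonnegative and continuous up to $\eps=0$, and the displacement gradients converge almost everywhere, also on the boundary. So Fatou's lemma gives the whole lower bound.
\item Minimizers need only be compared with a fixed smooth field, and for such a field Taylor's formula is enough.
\item In the traction problem one can take the rotation nearest to the mean deformation gradient. Compactness then follows from the triangle and Poincar\'e inequalities.
\end{itemize}
Each has a precedent. Compactness of the trace is combined with Fatou's lemma in the existence proof for fixed $\eps$ in \cite[Lemma 3.4]{KM}, and it is used for the same purpose in \cite{SHK}; here it also carries the limit $\eps\to0$. Testing on a dense class is customary in $\Gamma$-convergence \cite{DM}. Approximating a gradient by a constant matrix and then moving to a nearest rotation is an elementary step in \cite{FJM}, and second gradients serve as a source of rigidity in \cite{Fr}.

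The rest of this section describes the energies. Section~\ref{results} contains the statements, which are proved in Sections~\ref{dirichlet} and~\ref{traction}.

\subsection*{Modeling of elastic surface energy}
The reference configuration is a bounded connected open Lipschitz set $\Omega\subset\R^d$, $d\ge2$, with outer unit normal $\n$ and surface measure $S$. A deformation $y$ stores the bulk energy density $W(\nabla y)+H(\nabla^2y)$ and changes boundary area by the factor $|\cof\nabla y\,\n|$. Fix $\gamma>0$, $q\ge1$, $p>1$ and a linear load functional $\cL$. For $y(x)=x+\eps v(x)$, the rescaled energy of \cite{KM} is
\begin{equation*}
\begin{aligned}
\cG_\eps(v):={}&\frac1{\eps^2}\int_\Omega W(\I+\eps\nabla v)\,dx+\frac1{\eps^p}\int_\Omega H(\eps\nabla^2v)\,dx\\
&+\frac{\gamma}{\eps^q}\int_{\partial\Omega}\big||\cof(\I+\eps\nabla v)\,\n|-1\big|^q\,dS-\cL(v).
\end{aligned}
\end{equation*}
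Set $Q(\F):=\frac12D^2W(\I)[\F,\F]$, $\mathbb E(v):=\sym\nabla v$ and $\mathbb A(v):=(\dv v)\I-(\nabla v)^T$. The linearized energy is
\begin{equation*}
\cG_*(v):=\int_\Omega\big(Q(\mathbb E(v))+H(\nabla^2v)\big)\,dx+\gamma\int_{\partial\Omega}|\mathbb A(v)\n\cdot\n|^q\,dS-\cL(v).
\end{equation*}

\subsection*{Alternative examples of surface energies}
Two variants are also considered in \cite{KM}. The functionals $\cF_\eps$ and $\cF_*$ penalize the change of total area. They arise from $\cG_\eps$ and $\cG_*$ when the surface terms are replaced by
\[
\frac\gamma{\eps^q}\left|\int_{\partial\Omega}\big(|\cof(\I+\eps\nabla v)\,\n|-1\big)\,dS\right|^q
\quad\text{and}\quad
\gamma\left|\int_{\partial\Omega}\mathbb A(v)\n\cdot\n\,dS\right|^q .
\]
The functionals $\cI_\eps$ and $\cI_*$ describe a live surface load. Their surface terms are
\[
\frac\gamma{\eps^q}\int_{\partial\Omega}|(\cof(\I+\eps\nabla v)-\I)\,\n|^q\,dS
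\quad\text{and}\quad
\gamma\int_{\partial\Omega}|\mathbb A(v)\n|^q\,dS .
\]

\section{Main results}\label{results}

We write $X:=W^{2,p}(\Omega;\R^d)$, with norm $\|\cdot\|$, and we use the Euclidean norm for matrices and tensors. The load $\cL$ is a bounded linear functional on $X$. As in \cite{KM}, we assume throughout that
\begin{equation}\label{W}
\begin{aligned}
&W:\R^{d\times d}\to[0,+\infty]\text{ is continuous, and of class $C^2$ near $SO(d)$},\\
&W(\I)=0,\qquad W(\bR\F)=W(\F)\quad\text{for }\bR\in SO(d),\ \F\in\R^{d\times d},
\end{aligned}
\end{equation}
and that, for some $C_0,C_1>0$, all $\mathbf B\in\R^{d\times d\times d}$ and all $\bR\in SO(d)$,
\begin{equation}\label{H}
\begin{aligned}
&H:\R^{d\times d\times d}\to\R\text{ is convex and positively $p$-homogeneous},\\
&C_0|\mathbf B|^p\le H(\mathbf B)\le C_1(1+|\mathbf B|^p),\qquad H(\bR\mathbf B)=H(\mathbf B),
\end{aligned}
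\end{equation}
where $\bR$ acts on the first index of $\mathbf B$. Each theorem also requires one of the following conditions, for some $c>0$ and all $\F\in\R^{d\times d}$:
\begin{align}
Q(\F)&\ge c\,|\sym\F|^2,\label{coerc}\\
W(\F)&\ge c\,\dist^2(\F,SO(d)).\label{dist}
\end{align}
Our standing assumption on the exponents is
\begin{equation}\label{pq}
q\ge1,\qquad p>1,\qquad p\ge\frac{2d}{d+2},\qquad p\ge\frac{dq}{d-1+q}.
\end{equation}
In \cite{KM} this range appears for the existence of minimizers of the linearized problem, whereas convergence is proved for $p>1$ and $p\ge dq/(q+1)$. The latter conditions imply \eqref{pq}, because
\[
\frac{dq}{q+1}\ge\frac d2\ge\frac{2d}{d+2}\qquad\text{and}\qquad q+1\le d-1+q .
\]
For $d\ge3$ the range \eqref{pq} is strictly larger. For example, it contains $p=q=2$ in every dimension.

We begin with the Dirichlet problem. Let $\Gamma\subset\partial\Omega$ be closed with $S(\Gamma)>0$. Let $X_\Gamma$ be the closure in $X$ of the restrictions to $\Omega$ of the fields in $C_c^\infty(\R^d\setminus\Gamma;\R^d)$. For $v\in X_\Gamma$, both $v$ and $\nabla v$ have zero trace on $\Gamma$.

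\begin{theorem}\label{thmD}
Assume \eqref{W}, \eqref{H}, \eqref{coerc} and \eqref{pq}. Then each $\cG_\eps$, $0<\eps<1$, has a minimizer over $X_\Gamma$, and $\cG_*$ has exactly one minimizer $v_*$ over $X_\Gamma$. If $(\eps_j)\subset(0,1)$ tends to zero and $v_j$ minimizes $\cG_{\eps_j}$ over $X_\Gamma$, then
\[
v_j\rightharpoonup v_*\ \text{ weakly in }X,\qquad \cG_{\eps_j}(v_j)\to\cG_*(v_*).
\]
\end{theorem}

In the pure traction problem the load is required to satisfy
\begin{align}
\cL(a+\mathbf Ax)&=0\quad\text{for all $a\in\R^d$ and all skew-symmetric $\mathbf A$},\label{equi}\\
\cL(\bR x-x)&\le0\quad\text{for all }\bR\in SO(d).\label{comp}
\end{align}
The set $\SL:=\{\bR\in SO(d):\cL(\bR x-x)=0\}$ is compact and contains $\I$. The limit functional is
\[
\overline{\cG}(u):=\int_\Omega\big(Q(\mathbb E(u))+H(\nabla^2u)\big)\,dx+\gamma\int_{\partial\Omega}|\mathbb A(u)\n\cdot\n|^q\,dS-\max_{\bR\in\SL}\cL(\bR u).
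\]

\begin{theorem}\label{thmT}
Assume \eqref{W}, \eqref{H}, \eqref{dist}, \eqref{pq}, \eqref{equi} and \eqref{comp}. Then each $\cG_\eps$, $0<\eps<1$, has a minimizer over $X$. Let $(\eps_j)\subset(0,1)$ tend to zero and let $v_j$ minimize $\cG_{\eps_j}$ over $X$. Then there are rotations $\bR_j\in SO(d)$ and a minimizer $u_*$ of $\overline\cG$ over $X$ such that, along a subsequence, the fields
\[
u_j(x):=\bR_j^Tv_j(x)+\frac1{\eps_j}(\bR_j^Tx-x)
\]
satisfy $\nabla u_j\rightharpoonup\nabla u_*$ weakly in $W^{1,p}(\Omega;\R^{d\times d})$, and
\[
\cG_{\eps_j}(v_j)=\min_X\cG_{\eps_j}\longrightarrow\overline\cG(u_*)=\min_X\overline\cG .
\]
\end{theorem}

Theorems \ref{thmD} and \ref{thmT} contain \cite[Theorems 2.1 and 2.2]{KM}. In the second of those, $\cL$ is assumed bounded on $W^{2,\min\{2,p\}}(\Omega;\R^d)$, which implies that it is bounded on $X$.

The method also gives the two remaining results, \cite[Corollary 2.3 and Theorem 2.4]{KM}. Let $\overline\cF$ be $\overline\cG$ with its surface term replaced by that of $\cF_*$.

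\begin{corollary}\label{cor}
Theorem \ref{thmD} holds with $\cI_\eps,\cI_*$ in place of $\cG_\eps,\cG_*$. If in addition $p\ge d/2$, then Theorems \ref{thmD} and \ref{thmT} hold with $\cF_\eps,\cF_*,\overline\cF$ in place of $\cG_\eps,\cG_*,\overline\cG$, except that the minimizers of $\cF_{\eps_j}$ are taken as given, as in the statement in \cite{KM}.
\end{corollary}

\begin{theorem}\label{thmI}
Under the assumptions of Theorem \ref{thmT}, each $\cI_\eps$, $0<\eps<1$, has a minimizer over $X$. Let $(\eps_j)\subset(0,1)$ tend to zero and let $v_j$ minimize $\cI_{\eps_j}$ over $X$. Then there is a minimizer $v_*$ of $\cI_*$ over $X$ such that, along a subsequence, $\nabla v_j\rightharpoonup\nabla v_*$ weakly in $W^{1,p}(\Omega;\R^{d\times d})$ and $\cI_{\eps_j}(v_j)\to\cI_*(v_*)$.
\end{theorem}

We use the following textbook facts, valid for $p>1$ on a bounded connected Lipschitz domain; see \cite[Chapter 2]{N} and \cite[Chapter 4]{Z}.
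\begin{enumerate}
\item[(S1)] The embedding $W^{1,p}(\Omega)\to L^1(\Omega)$ and the trace operator $W^{1,p}(\Omega)\to L^1(\partial\Omega)$ are compact.
\item[(S2)] The embedding $W^{1,p}(\Omega)\to L^2(\Omega)$ is bounded if $p\ge2d/(d+2)$. For $1\le r<\infty$, the trace operator $W^{1,p}(\Omega)\to L^r(\partial\Omega)$ is bounded if $p\ge dr/(d-1+r)$.
\item[(S3)] If $f\in W^{1,p}(\Omega)$ has zero mean, or zero trace on $\Gamma$, then $\|f\|_{L^p}\le C\|\nabla f\|_{L^p}$.
\item[(S4)] The space $C^\infty(\overline\Omega;\R^d)$ is dense in $X$.
\end{enumerate}
Here and below, $C$ denotes a constant depending only on $\Omega,\Gamma,W,H,\cL,\gamma,p,q$.

\section{The Dirichlet problem: proof of Theorem \ref{thmD}}\label{dirichlet}

For $\eps\in(0,1]$, $\F\in\R^{d\times d}$ and a unit vector $\nu$, put
\begin{align*}
W_\eps(\F)&:=\frac{W(\I+\eps\F)}{\eps^2},& g_\eps(\F,\nu)&:=\frac{|\cof(\I+\eps\F)\nu|-1}{\eps},\\
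W_0(\F)&:=Q(\F),& g_0(\F,\nu)&:=\tr\F-\F\nu\cdot\nu .
\end{align*}
Since $W$ is minimal at $\I$, we have $DW(\I)=0$ and $Q\ge0$. Taylor's formula for $W$, together with $\cof(\I+\F)=\I+(\tr\F)\I-\F^T+O(|\F|^2)$ and $|\nu+z|=1+\nu\cdot z+O(|z|^2)$, gives
\begin{equation}\label{taylor}
W_\eps\to W_0,\quad g_\eps\to g_0\quad\text{as $\eps\to0$, uniformly for bounded $\F$ and $|\nu|=1$}.
\end{equation}
Hence $W_\eps(\F)$ and $g_\eps(\F,\nu)$ are jointly continuous in $(\eps,\F)\in[0,1]\times\R^{d\times d}$. For skew-symmetric $\mathbf A$ we have $e^{\eps\mathbf A}\in SO(d)$, so $Q(\mathbf A)=\lim_{\eps\to0}W_\eps((e^{\eps\mathbf A}-\I)/\eps)=0$. As $Q$ is a nonnegative quadratic form, the Cauchy--Schwarz inequality yields $Q(\F)=Q(\sym\F)$.

For $\eps\in[0,1]$ define $\cE_\eps:X\to[0,+\infty]$ by
\[
\cE_\eps(v):=\int_\Omega\big(W_\eps(\nabla v)+H(\nabla^2v)\big)\,dx+\gamma\int_{\partial\Omega}|g_\eps(\nabla v,\n)|^q\,dS .
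\]
Write $\cG_0:=\cG_*$. By the homogeneity of $H$, we have $\cG_\eps=\cE_\eps-\cL$ for all $\eps\in[0,1]$.

\begin{lemma}\label{key}
Assume \eqref{W}, \eqref{H} and \eqref{pq}.
\begin{enumerate}
\item[(i)] The functional $\cE_0$ is finite, convex and continuous on $X$.
\item[(ii)] If $\varphi\in C^\infty(\overline\Omega;\R^d)$, then $\cE_\eps(\varphi)\to\cE_0(\varphi)$ as $\eps\to0$.
\item[(iii)] If $\eps_j\to\eps$ in $[0,1]$ and $v_j\rightharpoonup v$ in $X$, then $\cE_\eps(v)\le\liminf_j\cE_{\eps_j}(v_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three terms of $\cE_0$ are finite, convex and continuous functions of $\nabla v\in L^2(\Omega)$, $\nabla^2v\in L^p(\Omega)$ and $\nabla v\in L^q(\partial\Omega)$, respectively. By (S2) and \eqref{pq}, these depend linearly and continuously on $v\in X$.

(ii) This follows from \eqref{taylor}, because $\nabla\varphi$ is bounded on $\overline\Omega$.

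(iii) Pass to a subsequence that realizes the lower limit. By (S1), along a further subsequence, $\nabla v_j\to\nabla v$ a.e.\ in $\Omega$ and $S$-a.e.\ on $\partial\Omega$. By joint continuity,
\[
W_{\eps_j}(\nabla v_j)\to W_\eps(\nabla v)\ \text{ a.e.},\qquad
|g_{\eps_j}(\nabla v_j,\n)|^q\to|g_\eps(\nabla v,\n)|^q\ \text{ $S$-a.e.}
\]
These functions are nonnegative, so Fatou's lemma applies to both integrals. The term with $H$ is convex and continuous on $X$, hence weakly lower semicontinuous.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmD}}]
\emph{Existence.} Applying (S3) to $v$ and to $\nabla v$ gives
\begin{equation}\label{poincare}
\|v\|\le C\|\nabla^2v\|_{L^p}\qquad\text{for }v\in X_\Gamma .
\end{equation}
If $\eps\in[0,1]$, $v\in X_\Gamma$ and $\cG_\eps(v)\le0$, then $\|v\|^p\le C\cE_\eps(v)\le C\cL(v)\le C\|v\|$, so $\|v\|\le C$. Since $\cG_\eps(0)=0$, Lemma \ref{key}(iii) and the direct method give a minimizer for each $\eps\in[0,1]$, and all these minimizers lie in one ball.

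\emph{Uniqueness.} Let $v,w$ minimize $\cG_*$ and put $z:=v-w$. Since $Q$ is quadratic and the other terms of $\cG_*$ are convex,
\[
\frac14\int_\Omega Q(\nabla z)\,dx\le\frac{\cG_*(v)+\cG_*(w)}2-\cG_*\Big(\frac{v+w}2\Big)\le0 .
\]
By \eqref{coerc}, $E:=\mathbb E(z)$ vanishes. Hence $\partial_k\partial_lz_i=\partial_kE_{il}+\partial_lE_{ik}-\partial_iE_{kl}=0$, and $z=0$ by \eqref{poincare}.

\emph{Convergence.} The sequence $(v_j)$ is bounded, so any subsequence has a further subsequence converging weakly to some $v\in X_\Gamma$. Along it, for every $\varphi\in X_\Gamma\cap C^\infty(\overline\Omega;\R^d)$, minimality and Lemma \ref{key}(ii), (iii) give
\begin{equation}\label{chain}
\cG_*(v)\le\liminf_j\cG_{\eps_j}(v_j)\le\limsup_j\cG_{\eps_j}(v_j)\le\lim_j\cG_{\eps_j}(\varphi)=\cG_*(\varphi).
\end{equation}
Such fields $\varphi$ are dense in $X_\Gamma$ by definition. By Lemma \ref{key}(i), the infimum of $\cG_*(\varphi)$ over them is therefore $\inf_{X_\Gamma}\cG_*$. Thus $v=v_*$ and $\cG_{\eps_j}(v_j)\to\cG_*(v_*)$. The limits do not depend on the subsequence, so the whole sequence converges.
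\end{proof}

\section{The traction problem: proof of Theorem \ref{thmT}}\label{traction}

Given $\eps\in(0,1)$ and $\bR\in SO(d)$, let $u,v\in X$ be related by
\begin{equation}\label{change}
v=\bR u+\frac{\bR x-x}{\eps},\qquad\text{that is,}\qquad u=\bR^Tv+\frac{\bR^Tx-x}{\eps}.
\end{equation}
Then $\I+\eps\nabla v=\bR(\I+\eps\nabla u)$ and $\nabla^2v=\bR\nabla^2u$. By \eqref{W}, \eqref{H} and the identity $\cof(\bR\F)=\bR\cof\F$, we get $\cE_\eps(v)=\cE_\eps(u)$. Consequently
\begin{equation}\label{split}
\cG_\eps(v)=\cE_\eps(u)-\cL(\bR u)+\frac1\eps\,\cL(x-\bR x).
\end{equation}
By \eqref{comp} the last term is nonnegative, and it vanishes exactly when $\bR\in\SL$. We write $\av f$ for the mean of $f$ over $\Omega$.

\begin{lemma}\label{compact}
Under the assumptions of Theorem \ref{thmT}, let $\eps\in(0,1)$ and $v\in X$ satisfy $\cG_\eps(v)\le0$. Let $\bR$ be a point of $SO(d)$ nearest to $\I+\eps\av{\nabla v}$, and define $u$ by \eqref{change}. Then
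\[
\|u-\av u\|\le C,\qquad 0\le\cL(x-\bR x)\le C\eps .
\]
\end{lemma}

\begin{proof}
Put $m:=\cE_\eps(u)=\cE_\eps(v)$, which is finite because $m\le\cL(v)$. We have $\I+\eps\av{\nabla v}-\bR=\eps\bR\av{\nabla u}$. So the choice of $\bR$ and the triangle inequality give, for a.e.\ $x\in\Omega$,
\begin{align*}
\eps|\av{\nabla u}|&=\dist(\I+\eps\av{\nabla v},SO(d))\\
&\le\dist(\I+\eps\nabla v(x),SO(d))+\eps|\nabla v(x)-\av{\nabla v}|.
\end{align*}
Divide by $\eps$, integrate over $\Omega$ and use H\"older's inequality. The first term on the right contributes at most $Cm^{1/2}$, by \eqref{dist}. The second contributes at most $Cm^{1/p}$, by (S3) and \eqref{H}. Applying (S3) to $u-\av u$ and to $\nabla u-\av{\nabla u}$, we obtain
\[
\|u-\av u\|\le C\big(|\av{\nabla u}|+\|\nabla^2u\|_{L^p}\big)\le C(m^{1/2}+m^{1/p}).
\]
Since $\cL$ vanishes on constants, \eqref{split} and $\cG_\eps(v)\le0$ now yield
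\[
m+\frac1\eps\,\cL(x-\bR x)\le\cL\big(\bR(u-\av u)\big)\le C(m^{1/2}+m^{1/p}).
\]
Both terms on the left are nonnegative, and both exponents on the right are less than one. Hence $m\le C$, and the two assertions follow.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmT}}]
\emph{Existence.} In the notation of Lemma \ref{compact},
\begin{equation}\label{vmean}
v-\av v=\bR(u-\av u)+\frac{\bR-\I}{\eps}\,(x-\av x).
\end{equation}
So for fixed $\eps$ the set $\{v\in X:\av v=0,\ \cG_\eps(v)\le0\}$ is bounded, and it contains $0$. Adding a constant to $v$ does not change $\cG_\eps(v)$. Hence Lemma \ref{key}(iii) and the direct method give a minimizer.

\emph{Convergence.} Since $\cG_{\eps_j}(v_j)\le\cG_{\eps_j}(0)=0$, Lemma \ref{compact} applies to $v_j$ and provides $\bR_j$ and $u_j$. Along a subsequence,
\[
w_j:=u_j-\av{u_j}\rightharpoonup u_*\ \text{ in }X,\qquad\bR_j\to\bR_*\in\SL .
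\]
In particular, $\nabla u_j\rightharpoonup\nabla u_*$ in $W^{1,p}$ and $\cL(\bR_jw_j)\to\cL(\bR_*u_*)$. Take any $\varphi\in C^\infty(\overline\Omega;\R^d)$ and $\bR\in\SL$, and compare $v_j$ with $\bR\varphi+(\bR x-x)/\eps_j$. Applying \eqref{split} to both fields, we find
\[
\cE_{\eps_j}(w_j)-\cL(\bR_jw_j)\le\cG_{\eps_j}(v_j)\le\cE_{\eps_j}(\varphi)-\cL(\bR\varphi).
\]
By Lemma \ref{key}(ii), (iii),
\begin{align*}
\overline\cG(u_*)\le\cE_0(u_*)-\cL(\bR_*u_*)&\le\liminf_j\cG_{\eps_j}(v_j)\\
&\le\limsup_j\cG_{\eps_j}(v_j)\le\cE_0(\varphi)-\cL(\bR\varphi).
\end{align*}
By (S4) and Lemma \ref{key}(i), the infimum of the last expression over $\varphi$ and $\bR$ is $\inf_X\overline\cG$. Thus $u_*$ minimizes $\overline\cG$, and $\cG_{\eps_j}(v_j)\to\overline\cG(u_*)$.
\end{proof}

It remains to treat the alternative surface energies. Put
\[
h_\eps(\F,\nu):=\frac{(\cof(\I+\eps\F)-\I)\nu}{\eps},\qquad h_0(\F,\nu):=(\tr\F)\nu-\F^T\nu .
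\]
This is a polynomial in $(\eps,\F)$, and a sum of terms $\eps^{k-1}P_k(\F)\nu$ with $P_k$ homogeneous of degree $k$, $1\le k\le d-1$. Together with the triangle inequality, this gives
\begin{equation}\label{growth}
|g_\eps(\F,\nu)|\le|h_\eps(\F,\nu)|\le C\big(|\F|+\eps|\F|^{d-1}\big)\qquad\text{for }\eps\in[0,1],\ |\nu|=1 .
\end{equation}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The surface term of $\cI_\eps$ is $\gamma\int_{\partial\Omega}|h_\eps(\nabla v,\n)|^q\,dS$. Since $h_\eps$ is a polynomial and $h_0$ is linear in $\F$, Lemma \ref{key} and the proof of Theorem \ref{thmD} hold verbatim with $h_\eps$ in place of $g_\eps$.

The surface term of $\cF_\eps$ is $\gamma|\int_{\partial\Omega}g_\eps(\nabla v,\n)\,dS|^q$. It is nonnegative, vanishes at $v=0$, is convex for $\eps=0$, and is invariant under \eqref{change}. Parts (i) and (ii) of Lemma \ref{key} hold as before. Once the minimizers are given, part (iii) is needed only for the limit $\eps=0$. So let $\eps_j\to0$ and $v_j\rightharpoonup v$ in $X$. By (S1), $\nabla v_j\to\nabla v$ in $L^1(\partial\Omega)$. By (S2) and $p\ge d/2$, the sequence $(\nabla v_j)$ is bounded in $L^{d-1}(\partial\Omega)$. Hence the majorants $C(|\nabla v_j|+\eps_j|\nabla v_j|^{d-1})$ from \eqref{growth} converge in $L^1(\partial\Omega)$. Vitali's theorem, applied along subsequences converging $S$-a.e., gives $g_{\eps_j}(\nabla v_j,\n)\to g_0(\nabla v,\n)$ in $L^1(\partial\Omega)$. The surface terms therefore converge, which proves (iii) for $\eps=0$. The rest of both proofs is unchanged.
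\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmI}}]
It suffices to show that $\cI_\eps(v)\le0$ implies $\|v-\av v\|\le C$. Indeed, $\cI_\eps$ is unchanged by adding constants, and Lemma \ref{key} holds with $h_\eps$. So the direct method gives minimizers, and the argument of \eqref{chain} applies to $v_j-\av{v_j}$, with arbitrary $\varphi\in C^\infty(\overline\Omega;\R^d)$.

By \eqref{growth}, $\cG_\eps(v)\le\cI_\eps(v)\le0$. Take $\bR$ and $u$ from Lemma \ref{compact}. In view of \eqref{vmean}, we need only bound $\V:=(\bR-\I)/\eps$. We do this with the surface term, following the idea of \cite[Lemma 4.7]{KM}. We have
\[
\gamma\int_{\partial\Omega}|h_\eps(\nabla v,\n)|^q\,dS\le\cL(v)\le\cL(\bR u)\le C
\]
and $\V\n=h_\eps(\nabla v,\n)-\bR\,h_\eps(\nabla u,\n)$. Let $s:=1/(d-1)\le1$. Using \eqref{growth} and the boundedness of the trace in (S1),
\[
\int_{\partial\Omega}|\V\n|^s\,dS\le\int_{\partial\Omega}\big(1+|h_\eps(\nabla v,\n)|^q\big)\,dS+C\int_{\partial\Omega}(1+|\nabla u|)\,dS\le C .
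\]
As a function of $\V\in\R^{d\times d}$, the left side is continuous and positively $s$-homogeneous. It vanishes only at $\V=0$, because $\int_{\partial\Omega}(\V\n)\otimes x\,dS=|\Omega|\V$ by the divergence theorem. It is therefore at least a positive multiple of $|\V|^s$, and $|\V|\le C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLP} R. Alicandro, G. Dal Maso, G. Lazzaroni, M. Palombaro, \emph{Derivation of a linearised elasticity model from singularly perturbed multiwell energy functionals}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 1--45.

\bibitem{CFLM} J. Casado-D\'iaz, G. A. Francfort, O. Lopez-Pamies, M. G. Mora, \emph{Liquid filled elastomers: from linearization to elastic enhancement}, preprint (2023).

\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, \emph{Uniform $W^{2,m}$ approximation of almost isometric maps}, arXiv:2609.37249 (2026).

\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

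\bibitem{DMNP} G. Dal Maso, M. Negri, D. Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. \textbf{10} (2002), 165--183.

\bibitem{Fr} M. Friedrich, \emph{Griffith energies as small strain limit of nonlinear models for nonsimple brittle materials}, Math. Eng. \textbf{2} (2020), 75--100.

\bibitem{FK} M. Friedrich, M. Kru\v z\'ik, \emph{On the passage from nonlinear to linearized viscoelasticity}, SIAM J. Math. Anal. \textbf{50} (2018), 4426--4456.

\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002), 1461--1506.

\bibitem{GM} M. E. Gurtin, A. I. Murdoch, \emph{A continuum theory of elastic material surfaces}, Arch. Ration. Mech. Anal. \textbf{57} (1975), 291--323.

\bibitem{KM} M. Kru\v z\'ik, E. Mainini, \emph{Linearization of finite elasticity with surface tension}, J. Nonlinear Sci. \textbf{35} (2025), art. 63. Statement numbers refer to arXiv:2312.08783.

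\bibitem{MPT} F. Maddalena, D. Percivale, F. Tomarelli, \emph{The gap between linear elasticity and the variational limit of finite elasticity in pure traction problems}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 1091--1120.

\bibitem{MP} E. Mainini, D. Percivale, \emph{Sharp conditions for the linearization of finite elasticity}, Calc. Var. Partial Differential Equations \textbf{60} (2021), art. 164.

\bibitem{MM} C. Maor, M. G. Mora, \emph{Reference configurations versus optimal rotations: a derivation of linear elasticity from finite elasticity for all traction forces}, J. Nonlinear Sci. \textbf{31} (2021), art. 62.

\bibitem{N} J. Ne\v cas, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, Heidelberg, 2012.

\bibitem{S} M. \v Silhav\'y, \emph{Equilibrium of phases with interfacial energy: a variational approach}, J. Elasticity \textbf{105} (2011), 271--303.

\bibitem{SHK} M. \v Smejkal, M. Hor\'ak, M. Kru\v z\'ik, \emph{Finite-strain second-gradient elasticity with an energetic surface: existence of minimizers, incremental theory and elastocapillary beading}, arXiv:2611.09587 (2026).

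\bibitem{SO} D. J. Steigmann, R. W. Ogden, \emph{Elastic surface-substrate interactions}, Proc. R. Soc. Lond. A \textbf{455} (1999), 437--474.

\bibitem{Z} W. P. Ziemer, \emph{Weakly Differentiable Functions}, Springer, New York, 1989.

\end{thebibliography}

\end{document}
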